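\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{G_{d,n}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\mass}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lip}{Lip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

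\title{Approximate mean curvature flows of varifolds as an ODE,\\
and a short proof of their convergence to spacetime Brakke flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Varifolds; approximate mean curvature flow; Euler method; Brakke flow.}

\begin{document}

\begin{abstract}
Buet, Leonardi, Masnou and Sagueni showed that a general varifold has a unique
approximate mean curvature flow at each scale $\e$, and that these flows
subconverge, as $\e\to0$, to a measure with square integrable mean curvature which,
if its time slices are rectifiable, is a spacetime Brakke flow. We give a short
and self-contained proof of both results. At fixed $\e$, their scheme is Euler's
method for an ordinary differential equation on $C^1$ maps, and the Brakke-type
equality is the chain rule. For $\e\to0$, one pointwise inequality on the kernel
replaces the estimates imported from the work of Kim \& Tonegawa, and one weak
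limit of the velocities gives both the mean curvature and Brakke's inequality.
The initial varifold is only required to have finite mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\cM_t)_t$ be a smooth family of closed $d$-dimensional submanifolds of
$\R^n$ whose normal velocity is the mean curvature vector $H$. Every smooth test
function $\phi\ge0$ then satisfies
\[
 \frac{d}{dt}\int_{\cM_t}\phi\,d\mathcal H^d
 =\int_{\cM_t}\big(-\phi|H|^2+\nabla\phi\cdot H+\partial_t\phi\big)\,d\mathcal H^d .
\]
To continue the motion past singularities, Brakke~\cite{brakke} relaxed this
identity to an inequality and imposed it on varifolds. His existence proof, like
the later one of Kim \& Tonegawa~\cite{kt} for grain boundaries, alternates a
desingularization step with a motion by a regularized mean curvature $h_\e$.

Buet, Leonardi, Masnou and Sagueni~\cite{blms} keep only the second step. This
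allows them to start from any compactly supported varifold, for instance a point
cloud, in any dimension and codimension. They obtain two main results.
\begin{itemize}
\item At fixed $\e$, the iterated push-forwards by $\id+\tau h_\e$ converge, as the
time step $\tau$ tends to $0$, to a flow $V_\e(t)$ which does not depend on the time
subdivisions \cite[Theorem 4.1]{blms}. This flow is stable, satisfies a Brakke-type
equality and decreases the mass \cite[Propositions 4.3, 4.6 and Remark 4.7]{blms}.
\item Along a sequence $\e_j\to0$, the measures $dt\otimes V_{\e_j}(t)$ converge to a
measure $dt\otimes V(t)$ with mean curvature in $L^2$. It is a spacetime Brakke
flow if almost every $V(t)$ is rectifiable \cite[Theorem 5.6]{blms}.
\end{itemize}
Spacetime formulations of Brakke flows are studied further in~\cite{sag,lw}.

In~\cite{blms}, the first result is proved by comparing the discrete flows of nested
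subdivisions, which takes a long series of matrix estimates. The second one relies
on \cite[Propositions 5.4 and 5.5]{kt}, on a semicontinuity theorem of
Hutchinson~\cite{hut}, and on a separate approximation argument for the transport
term. The present paper proves both results, as Theorems~\ref{thm:A}
and~\ref{thm:B}, without using any statement of~\cite{blms,brakke,hut,kt}. There
are three simplifications.

\smallskip
\emph{The unknown is the deformation.} Every discrete varifold has the form
$f_\#V_0$. In the variable $f$, the scheme is exactly Euler's method for
\[
 \partial_tf=h_\e(\cdot,f_\#V_0)\circ f ,
\]
whose right-hand side is locally Lipschitz for the $C^1$ norm. We solve this
equation first. No two subdivisions have to be compared, and the Brakke-type
equality is obtained by differentiating under an integral sign.

\smallskip
\emph{Additive errors are enough.} The mass dissipation is integrable in time,
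uniformly in $\e$. It therefore suffices to prove, for each fixed test function,
estimates with an error of order $\e^{1/4}(1+\text{dissipation})$. They follow from
one pointwise bound on the kernel (Lemma~\ref{lem:kernel}). The special classes of
test functions of~\cite{kt,blms}, and the double limits they entail, are not needed.

\smallskip
\emph{The limit velocity may depend on the tangent plane.} We take the weak limit
$H(t,x,S)$ of the velocities $h_\e$ on the Grassmann bundle. Brakke's inequality
holds for $H$ by convexity, with no rectifiability assumption, and the mean
curvature is the average of $H$ in $S$. Rectifiability serves only to identify the two.

\smallskip
Several ideas are borrowed. Rewriting an evolution as an ODE for the flow map is
classical for fluids~\cite{em} and for mean-field equations~\cite{dob}, and flows of
diffeomorphisms act on general varifolds in shape analysis~\cite{hc}. Euler's
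method is mentioned as an analogy in \cite[Remark 3.12]{blms}, and
Lemma~\ref{lem:h} below is a version of estimates from \cite[Section 3]{blms}. In
Proposition~\ref{prop:key}, the use of the Gaussian identity
$z\hat\Phi_\e=-\e^2\nabla\hat\Phi_\e$ followed by an integration by parts comes from
\cite[Chapter 4]{brakke} and \cite[Section 5]{kt}; our part is the short route to
the form needed here. Compactness of the masses through one-sided bounds in time
goes back to~\cite{brakke,ilm}. Our weak limit is an instance of the
measure-function pairs of~\cite{hut}, and relaxed forms of Brakke's inequality
appear in~\cite{as}.

\smallskip
The sections are arranged as follows.
\begin{enumerate}[nosep]
\item Section~\ref{sec:prelim} fixes the notations and lists the classical results used.
\item Section~\ref{sec:discrete} introduces $h_\e$ and the time-discrete flows.
\item Section~\ref{sec:ode} treats the limit of vanishing time step.
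\item Section~\ref{sec:limit} treats the limit $\e\to0$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We fix integers $1\le d\le n$.
\begin{itemize}
\item $B_r$ is the open ball of $\R^n$ with center $0$ and radius $r$. Matrices carry
the operator norm $\|\cdot\|$, and $\|X\|_{C^k}=\sum_{i\le k}\|D^iX\|_\infty$. The
symbols $\nabla$ and $D$ refer to space derivatives.
\item $\G$ is the compact manifold of $d$-planes of $\R^n$, seen as orthogonal
projections, and $S^\perp=I-S$. The distance on $\R^n\times\G$ is $|x-y|+\|S-T\|$.
\item A subdivision $\cT=\{0=t_0<\dots<t_m=1\}$ has mesh
$\delta(\cT)=\max_i(t_{i+1}-t_i)$.
\item The letter $c$ stands for constants which may change from line to line and
depend only on $n$ and on the cut-off function $\psi$ fixed in Section~\ref{sec:discrete}.
\end{itemize}
Besides Gronwall's lemma, the Riesz representation theorem and the weak-$*$
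compactness of bounded sets of measures, we use three textbook results.
\begin{itemize}
\item \emph{Picard--Lindel\"of.} A locally Lipschitz vector field on an open subset
of a Banach space has a unique maximal integral curve through each point.
\item \emph{Helly.} A sequence of real functions on $[0,1]$ with uniformly bounded
values and total variations has a subsequence which converges at every point.
\item \emph{Disintegration} \cite[Theorem 2.28]{afp}. Let $Z$ be a closed subset of a
Euclidean space, and $\lambda$ a finite Radon measure on $Z\times\G$ with first
marginal $\pi$. Then $\lambda=\pi\otimes\nu_z$ for a Borel family of probability
measures $(\nu_z)_{z\in Z}$ on $\G$, unique up to a $\pi$-null set.
\end{itemize}

\subsection{Varifolds}
In this paper, a \emph{varifold} is a \emph{finite} nonnegative Radon measure $V$ on
$\R^n\times\G$; see~\cite{simon} for background. Its marginal on $\R^n$ is $\|V\|$, and
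its mass is $\mass(V)=\|V\|(\R^n)$. It is \emph{rectifiable} if
$V=\theta\,\mathcal H^d|_{\cM}\otimes\delta_{T_x\cM}$ for a $d$-rectifiable set $\cM$ and
a multiplicity $\theta\ge0$. Its first variation is
\[
 \delta V(X)=\int\mdiv_SX(x)\,dV(x,S),\qquad \mdiv_SX=\tr(S\,DX).
\]
The bounded Lipschitz distance is
\[
 \Delta(V,W)=\sup\big\{|V(\phi)-W(\phi)|:\ 0\le\phi\le1,\ \lip(\phi)\le1\big\}.
\]
Taking positive and negative parts gives
$|V(\Theta)-W(\Theta)|\le2\max\{\|\Theta\|_\infty,\lip(\Theta)\}\Delta(V,W)$ for any
bounded Lipschitz $\Theta$. In particular, convergence for $\Delta$ implies weak-$*$
convergence.

For an invertible matrix $A$ and $S\in\G$, let $A(S)\in\G$ be the image of the plane
$S$, and $J_SA$ the Jacobian of the restriction of $A$ to $S$. With the positive
definite matrix $N=SA^tAS+S^\perp$, one has
\[
 A(S)=ASN^{-1}SA^t,\qquad J_SA=(\det N)^{1/2}.
\]
Both are thus smooth functions of $(A,S)$, hence Lipschitz on compact sets. Moreover,
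\begin{equation}\label{eq:jac}
 J_S(BA)=J_{A(S)}B\;J_SA,\qquad
 |J_S(I+B)-1-\tr(SB)|\le c\|B\|^2\quad\text{if }\|B\|\le\tfrac12 .
\end{equation}

Let $C^1_b$ be the Banach space of vector fields on $\R^n$ with finite $C^1$ norm. For
$R\ge1$, set
\[
 \cU_R=\big\{f\in\id+C^1_b:\ \|Df\|_\infty\le R,\ \|(Df)^{-1}\|_\infty\le R\big\},
 \qquad \cU=\bigcup_{R\ge1}\cU_R .
\]
Each $\cU_R$ is closed. The Neumann series shows that
\begin{equation}\label{eq:open}
 f\in\cU_R,\quad \|g-f\|_{C^1}\le\tfrac1{2R}\quad\Longrightarrow\quad g\in\cU_{2R},
\end{equation}
so $\cU$ is open in $\id+C^1_b$. The \emph{push-forward} of $V$ by $f\in\cU$ is defined,
for bounded Borel $\phi$, by
\begin{equation}\label{eq:push}
 f_\#V(\phi)=\int\phi\big(f(x),Df(x)(S)\big)\,J_SDf(x)\,dV(x,S).
\end{equation}
By~\eqref{eq:jac}, $(g\circ f)_\#V=g_\#(f_\#V)$.

\begin{lemma}\label{lem:push}
If $f,g\in\cU_R$, then $\mass(f_\#V)\le R^d\,\mass(V)$ and
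\[
 \Delta(f_\#V,g_\#V)\le C(n,R)\,\mass(V)\,\|f-g\|_{C^1}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $J_SA\le\|A\|^d$. The set of matrices with
$\|A\|,\|A^{-1}\|\le R$ is compact. Hence, if $0\le\phi\le1$ and $\lip(\phi)\le1$, the
function $(p,A)\mapsto\phi(p,A(S))J_SA$ is $C(n,R)$-Lipschitz for $p\in\R^n$ and $A$ in
this set. Insert this in~\eqref{eq:push}.
\end{proof}

\section{The approximate mean curvature and the time-discrete flows}\label{sec:discrete}

The objects of this section are those of \cite[Section 3]{blms}. Throughout,
$\e\in(0,1)$ and $M\ge1$.

\subsection{The kernel}
Fix a smooth radial function $\psi:\R^n\to[0,1]$, equal to $1$ on $B_{1/2}$ and to $0$
outside $B_1$. Put
\[
 \hat\Phi_\e(z)=(2\pi\e^2)^{-n/2}e^{-|z|^2/(2\e^2)},\qquad
 \Phi=\Phi_\e=\kappa_\e\,\psi\,\hat\Phi_\e ,
\]
where $\kappa_\e$ is chosen so that $\int\Phi=1$. Since
$\int\psi\hat\Phi_\e\ge\int_{B_{1/2}}\hat\Phi_1$, we have $\kappa_\e\le c$. Scaling and
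Leibniz's rule give
\begin{equation}\label{eq:kernelnorms}
 \|D^k\Phi\|_{L^1}\le c\,\e^{-k},\qquad \|D^k\Phi\|_\infty\le c\,\e^{-n-k},\qquad k=0,1,2 .
\end{equation}
The field
\[
 \zeta(z)=z\,\Phi(z)+\e^2\nabla\Phi(z)=\e^2\kappa_\e\hat\Phi_\e(z)\nabla\psi(z)
\]
vanishes on $B_{1/2}$. All the error terms of the paper will be dominated by
\[
 K(z)=|z|\,\Phi(z)+(\e^2+|z|^2)\,|\nabla\Phi(z)|+\|D\zeta(z)\| .
\]

\begin{lemma}[Kernel inequality]\label{lem:kernel}
We have $K\le c\,\e^{1/4}(\Phi+\e\one_{B_1})$ on $\R^n$.
\end{lemma}
\begin{proof}
If $|z|\le\frac12\e^{3/4}$, then $\zeta=0$ near $z$, so
$K=(2|z|+\e^{-2}|z|^3)\Phi\le2\e^{1/4}\Phi$. If $\frac12\e^{3/4}<|z|<1$, then
$K\le c\,\e^{-2}\hat\Phi_\e\le c\,\e^{-n-2}\exp(-\frac18\e^{-1/2})\le c\,\e^{5/4}$.
Elsewhere $K=0$.
\end{proof}

\subsection{The approximate mean curvature}
To a varifold $V$ we associate the smooth functions
\[
 \rho(y)=\e+\int\Phi(x-y)\,d\|V\|(x),\qquad
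 q(y)=\int S\nabla\Phi(x-y)\,dV(x,S),\qquad u=-\frac q\rho .
\]
In other words, $\rho=\Phi*\|V\|+\e$ and $q=\Phi*\delta V$.

\begin{dfn}
The \emph{approximate mean curvature} and the \emph{dissipation} of $V$ are
\[
 h_\e(\cdot,V)=\Phi*u,\qquad \cE_\e(V)=\int_{\R^n}\rho|u|^2\,dy .
\]
\end{dfn}

Fubini's theorem gives, for any bounded continuous vector field $w$,
\begin{equation}\label{eq:dual}
 \delta V(\Phi*w)=\int_{\R^n}q\cdot w\,dy .
\end{equation}
If $\mass(V)\le M$, Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:K}
 \int K(x-y)\,d\|V\|(x)\le cM\e^{1/4}\rho(y)\qquad\text{for all }y\in\R^n .
\end{equation}

\begin{lemma}\label{lem:h}
If $\mass(V),\mass(W)\le M$, then
\begin{gather}
 \|h_\e(\cdot,V)\|_{C^k}\le cM\e^{-2-k}\qquad(k=0,1,2),\label{eq:hbound}\\
 \|h_\e(\cdot,V)-h_\e(\cdot,W)\|_{C^1}\le cM\e^{-n-5}\Delta(V,W),\label{eq:hlip}\\
 \int|h_\e(\cdot,V)|^2\,d\|V\|\le\cE_\e(V)=-\delta V\big(h_\e(\cdot,V)\big).\label{eq:diss}
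\end{gather}
\end{lemma}
\begin{proof}
As $\e^2|\nabla\Phi|\le K$, \eqref{eq:K} gives $|u|\le cM\e^{-2}$, and
\eqref{eq:hbound} follows from~\eqref{eq:kernelnorms}. Next, with obvious notations,
\[
 u_V-u_W=\frac{(q_W-q_V)+(\rho_W-\rho_V)\,u_W}{\rho_V}.
\]
By~\eqref{eq:kernelnorms}, $|q_V-q_W|\le c\,\e^{-n-2}\Delta(V,W)$ and
$|\rho_V-\rho_W|\le c\,\e^{-n-1}\Delta(V,W)$. Since $\rho_V\ge\e$, we get
$|u_V-u_W|\le cM\e^{-n-4}\Delta(V,W)$, and convolution with $\Phi$
gives~\eqref{eq:hlip}. The equality in~\eqref{eq:diss} is~\eqref{eq:dual} with $w=u$.
The inequality follows by integrating Jensen's inequality $|\Phi*u|^2\le\Phi*|u|^2$.
\end{proof}

\subsection{The time-discrete flows}

\begin{dfn}\label{def:discrete}
Let $\mass(V_0)\le M$, and let $\cT$ be a subdivision such that
\begin{equation}\label{eq:step}
 c_*\,\delta(\cT)\le(M+1)^{-3}\e^6,
\end{equation}
where $c_*$ is a large constant of the same kind as $c$. The \emph{time-discrete flow}
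is given by $V_{\e,\cT}(0)=V_0$ and
\[
 V_{\e,\cT}(t)=\big(\id+(t-t_i)\,h_\e(\cdot,V_{\e,\cT}(t_i))\big)_\#V_{\e,\cT}(t_i),
 \qquad t\in[t_i,t_{i+1}].
\]
\end{dfn}

This makes sense. Indeed, let $\mass(V)\le M+1$, $0\le\tau\le\delta(\cT)$ and
$X=\tau h_\e(\cdot,V)$. For $c_*$ large, \eqref{eq:hbound} gives
$\|X\|_{C^2}\le\frac12$, so that $\id+X$ is a diffeomorphism belonging to $\cU_2$.
By~\eqref{eq:jac}, \eqref{eq:hbound} and~\eqref{eq:diss},
\[
 \mass\big((\id+X)_\#V\big)\le\mass(V)-\tau\cE_\e(V)+c\,\tau^2(M+1)^3\e^{-6}\le\mass(V)+\tau .
\]
By induction, $\mass(V_{\e,\cT}(t))\le M+t\le M+1$ on $[0,1]$. In~\cite{blms}, the
condition~\eqref{eq:step} is imposed with $\e^8$ in place of $\e^6$.

\section{Existence, uniqueness and stability of the approximate flow}\label{sec:ode}

In this section $\e$ is fixed. We construct the limit flow directly, and then show
that the time-discrete flows converge to it.

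\subsection{The approximate flow as the solution of an ODE}

\begin{theo}[Convergence as the time step vanishes]\label{thm:A}
Let $\e\in(0,1)$, $M\ge1$, and let $V_0$ be a varifold with $\mass(V_0)\le M$. The problem
\begin{equation}\label{eq:ode}
 \partial_tf_t=F(f_t),\quad f_0=\id,\qquad\text{where}\quad
 F(f)=h_\e(\cdot,f_\#V_0)\circ f,
\end{equation}
has a unique solution $f\in C^1([0,1],\cU)$. Set $V_\e(t)=(f_t)_\#V_0$ and
$h_\e(t,x)=h_\e(x,V_\e(t))$.
\begin{enumerate}[label=(\roman*)]
\item There are $C,\delta_0>0$, depending only on $n,\psi,M,\e$, such that
\[
 \sup_{t\in[0,1]}\Delta\big(V_{\e,\cT}(t),V_\e(t)\big)\le C\,\delta(\cT)
 \qquad\text{whenever }\delta(\cT)\le\delta_0 .
\]
Hence, for every sequence of subdivisions with $\delta(\cT_j)\to0$ and every $t$,
$V_{\e,\cT_j}(t)$ converges to the same limit $V_\e(t)$, for $\Delta$ and weakly-$*$.
\item If $\phi\in C^1([0,1]\times\R^n)$ is bounded with bounded first derivatives, then
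$t\mapsto\|V_\e(t)\|(\phi(t,\cdot))$ is of class $C^1$, and
\begin{equation}\label{eq:brakkeeq}
 \frac d{dt}\|V_\e(t)\|(\phi(t,\cdot))
 =\int\big(\phi\,\mdiv_Sh_\e+\nabla\phi\cdot h_\e+\partial_t\phi\big)\,dV_\e(t).
\end{equation}
If $V_0$ has compact support, this holds for every $\phi\in C^1([0,1]\times\R^n)$.
\item For every $t\in[0,1]$,
\begin{equation}\label{eq:decay}
 \mass(V_\e(t))+\int_0^t\cE_\e(V_\e(s))\,ds=\mass(V_0).
\end{equation}
\end{enumerate}
\end{theo}

The family $(V_\e(t))_{t\in[0,1]}$ is the \emph{approximate mean curvature flow} of $V_0$.

\begin{proof}
\textbf{Step 1:} $F$ is bounded and Lipschitz from $\cU_R$ to $C^1_b$, for each $R$.

Write $h^f=h_\e(\cdot,f_\#V_0)$. By Lemmas~\ref{lem:push} and~\ref{lem:h}, there is
$C=C(n,\psi,M,\e,R)$ such that $\|h^f\|_{C^2}\le C$ and
$\|h^f-h^g\|_{C^1}\le C\|f-g\|_{C^1}$ for $f,g\in\cU_R$. The chain rule gives
$\|F(f)\|_{C^1}\le R\|h^f\|_{C^1}$ and
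\[
 \|F(f)-F(g)\|_{C^1}\le R\,\|h^f-h^g\|_{C^1}+R\,\|h^g\|_{C^2}\|f-g\|_{C^1},
\]
which proves the claim. By~\eqref{eq:open} and the Picard--Lindel\"of theorem,
\eqref{eq:ode} has a unique maximal solution, defined on some interval $[0,T)$.

\smallskip\noindent
\textbf{Step 2:} Proof of \eqref{eq:brakkeeq} and \eqref{eq:decay} for $t<T$.

Fix $(x,S)$, and let $A_t=Df_t(x)$ and $B_t=Dh_\e(t,f_t(x))$. Then
$\partial_tA_t=B_tA_t$, that is, $A_{t+\tau}=(I+\tau B_t+o(\tau))A_t$. Hence
$\partial_tJ_SA_t=\tr\big(A_t(S)B_t\big)J_SA_t$ by~\eqref{eq:jac}. Now differentiate
\[
 \|V_\e(t)\|(\phi(t,\cdot))=\int\phi(t,f_t(x))\,J_SDf_t(x)\,dV_0(x,S).
\]
The derivative of the integrand is continuous in $t$, and bounded uniformly in $(x,S)$
on compact time intervals. Using~\eqref{eq:push}, we obtain~\eqref{eq:brakkeeq}.
Taking $\phi=1$ and using~\eqref{eq:diss} gives~\eqref{eq:decay}. If $V_0$ has compact
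support, the supports of the $V_\e(t)$ stay bounded on compact time intervals, and any
$C^1$ function can be cut off outside them.

\smallskip\noindent
\textbf{Step 3:} $T>1$.

By~\eqref{eq:decay} and~\eqref{eq:hbound}, $\|B_t\|\le cM\e^{-3}$. Gronwall's lemma,
applied to $\partial_tA_t=B_tA_t$ and to $\partial_tA_t^{-1}=-A_t^{-1}B_t$, shows that
$f_t\in\cU_R$ for $t\in[0,T)\cap[0,1]$, with $R=\exp(cM\e^{-3})$. If $T\le1$, then
$\partial_tf_t$ is bounded by Step~1. So $f_t$ has a limit in $\cU_R$ as $t\to T$, and
the solution extends beyond $T$, a contradiction. This proves existence, (ii) and (iii).

\smallskip\noindent
\textbf{Step 4:} Proof of (i).

Let $\delta=\delta(\cT)$. Consider the Euler polygon of~\eqref{eq:ode}: $g_0=\id$ and,
for $t=t_i+\tau\in[t_i,t_{i+1}]$,
\[
 g_t=g_{t_i}+\tau F(g_{t_i})
 =\big(\id+\tau\,h_\e(\cdot,(g_{t_i})_\#V_0)\big)\circ g_{t_i}.
\]
The second expression and the composition rule for push-forwards show, by induction,
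that
\[
 V_{\e,\cT}(t)=(g_t)_\#V_0 .
\]
It remains to recall the usual error estimate. Let $\Lambda$ bound both $F$ and its
Lipschitz constant on $\cU_{2R}$. Choose $\delta_0$ satisfying~\eqref{eq:step} and
$\Lambda\delta_0e^\Lambda\le1/(2R)$, and set $a(t)=\|g_t-f_t\|_{C^1}$. We claim that
\[
 a(t)\le\Lambda\delta\,(e^{\Lambda t}-1).
\]
Wherever this holds, $g_t\in\cU_{2R}$ by~\eqref{eq:open}. If it holds at $t_i$, then
$\|f_t-f_{t_i}-\tau F(f_{t_i})\|_{C^1}\le\Lambda^2\tau^2$ gives
\[
 a(t_i+\tau)\le(1+\Lambda\tau)\,a(t_i)+\Lambda^2\tau\delta
 \le\Lambda\delta\big((1+\Lambda\tau)e^{\Lambda t_i}-1\big)
 \le\Lambda\delta\big(e^{\Lambda(t_i+\tau)}-1\big).
\]
The claim follows by induction, and Lemma~\ref{lem:push} turns it into (i).
\end{proof}

\subsection{Dependence on the initial varifold}
The next statement is not used in the two theorems. We include it in order to recover
\cite[Proposition 4.3]{blms} as well, where the power of $\e$ is $-n-7$. The argument
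is a condensed form of the one given there.

\begin{prop}[Stability]\label{prop:stab}
If $\mass(V_0),\mass(W_0)\le M$, their approximate flows satisfy
\[
 \Delta(V_\e(t),W_\e(t))\le\exp\big(c\,(M+1)^2\e^{-n-5}\,t\big)\,\Delta(V_0,W_0),
 \qquad t\in[0,1].
\]
\end{prop}
\begin{proof}
Consider one step of the scheme, of length $\tau$, applied to varifolds $V,W$ of mass at
most $M+1$. Let $X=\tau h_\e(\cdot,V)$, $Y=\tau h_\e(\cdot,W)$ and
$a=\|X\|_{C^2}\le\frac12$. By Lemma~\ref{lem:push} and~\eqref{eq:hlip},
\[
 \Delta\big((\id+X)_\#W,(\id+Y)_\#W\big)\le c\,(M+1)^2\e^{-n-5}\tau\,\Delta(V,W).
\]
The map $\Gamma(B,S)=\big((I+B)(S)-S,\;J_S(I+B)-1\big)$ is smooth and vanishes for $B=0$.
Writing $\Gamma(B,S)=\int_0^1\partial_B\Gamma(sB,S)B\,ds$, we see that
$(x,S)\mapsto\Gamma(DX(x),S)$ is bounded by $ca$ and is $ca$-Lipschitz. Thus, if
$0\le\phi\le1$ and $\lip(\phi)\le1$, the integrand of~\eqref{eq:push} for $f=\id+X$
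takes values in $[0,1+ca]$ and is $(1+ca)$-Lipschitz. Consequently
\[
 \Delta\big((\id+X)_\#V,(\id+X)_\#W\big)\le(1+ca)\,\Delta(V,W),
 \qquad a\le c\,(M+1)\e^{-4}\tau .
\]
So one step multiplies the distance by at most $\exp(c(M+1)^2\e^{-n-5}\tau)$. Iterate,
and apply Theorem~\ref{thm:A}(i).
\end{proof}

\begin{remk}
We do not track how the constant in Theorem~\ref{thm:A}(i) depends on $\e$. An explicit
constant, which plays no part in the two theorems, can be found in
\cite[Proposition 3.13]{blms}.
\end{remk}

\section{The limit of vanishing scale}\label{sec:limit}

We now let $\e$ tend to $0$. After stating the result, we prove the two estimates on
$h_\e$ that it requires, and then pass to the limit.

\subsection{Spacetime Brakke flows}
A family of varifolds $(V(t))_{t\in[0,1]}$ is \emph{measurable} if $t\mapsto V(t)(B)$
is measurable for every Borel set $B$. It then defines a measure
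$\lambda=dt\otimes V(t)$ on $[0,1]\times\R^n\times\G$, whose marginal on
$[0,1]\times\R^n$ is $\|\lambda\|=dt\otimes\|V(t)\|$. We write
$\delta\lambda=-h\|\lambda\|$, and call $h$ the \emph{spacetime mean curvature}, if
\[
 \delta\lambda(X):=\int\mdiv_SX\,d\lambda=-\int h\cdot X\,d\|\lambda\|
 \qquad\text{for all }X\in C^1_c([0,1]\times\R^n,\R^n).
\]

\begin{dfn}[{\cite[Definition 5.3]{blms}}]
A Radon measure $\lambda=dt\otimes V(t)$ is a \emph{spacetime Brakke flow} if
$\delta\lambda=-h\|\lambda\|$ with $h\in L^2_{loc}(\|\lambda\|)$, and if
\begin{equation}\label{eq:brakke}
 \Big[\|V(t)\|(\phi(t,\cdot))\Big]_{t_1}^{t_2}
 \le\int_{\{t_1\le t\le t_2\}}
 \big(-\phi|h|^2+S^\perp\nabla\phi\cdot h+\partial_t\phi\big)\,d\lambda
\end{equation}
for all $0\le t_1\le t_2\le1$ and all $\phi\in C^1_c([0,1]\times\R^n,\R_+)$.
\end{dfn}

\begin{theo}[Convergence as the scale vanishes]\label{thm:B}
Let $V_0$ be a varifold of finite mass, and let $V_\e(t)$ be its approximate flows.
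\begin{enumerate}[label=(\roman*)]
\item For each $\e\in(0,1)$, $\lambda_\e=dt\otimes V_\e(t)$ is a well-defined finite
Radon measure.
\item There are a sequence $\e_j\to0$ and a measurable family of varifolds
$(V(t))_{t\in[0,1]}$, with $V(0)=V_0$, such that
\[
 \lambda_{\e_j}\wto\lambda=dt\otimes V(t),\qquad
 \|V_{\e_j}(t)\|\wto\|V(t)\|\quad\text{for every }t\in[0,1].
\]
\item The first variation of $\lambda$ is a finite measure,
$\delta\lambda=-h\|\lambda\|$, and $\int|h|^2\,d\|\lambda\|\le\mass(V_0)$.
\item If $V(t)$ is rectifiable for almost every $t$, then $\lambda$ is a spacetime
Brakke flow.
\end{enumerate}
\end{theo}

\subsection{Two estimates at a fixed time}
If a varifold has generalized mean curvature $h\in C^1$, then
$\delta V(X)=-\int X\cdot h\,d\|V\|$, and in particular
$\delta V(\phi h)=-\int\phi|h|^2d\|V\|$. We need approximate versions of these two
identities.

\begin{prop}\label{prop:key}
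Let $\e\in(0,1)$, $M\ge1$ and $\mass(V)\le M$. Write $h_\e=h_\e(\cdot,V)$ and
$\cE=\cE_\e(V)$. Let $X\in C^2_c(B_L,\R^n)$ and $\phi\in C^2_c(B_L,\R_+)$ have $C^2$ norms
at most $L$. Then, with $C=C(n,\psi,M,L)$,
\begin{align}
 \Big|\delta V(X)+\int X\cdot h_\e\,d\|V\|\Big|&\le C\e^{1/4}(1+\cE),\label{eq:key1}\\
 \delta V(\phi h_\e)+\int\phi\,|h_\e|^2\,d\|V\|&\le C\e^{1/4}(1+\cE).\label{eq:key2}
\end{align}
\end{prop}

\begin{proof}
Let $\eta=\e^{1/4}$ and $\Omega=B_{L+1}$. We write $O(a)$ for a quantity of norm at most
$Ca$. Two remarks will be used. First, $\rho|u|\le\rho+\rho|u|^2$ and
$\e|u|\le\sqrt{\e\rho}\,|u|\le\sqrt\e\,(1+\rho|u|^2)$, while
$\int_\Omega\rho\le M+|\Omega|$. Therefore
\begin{equation}\label{eq:err}
 \int_\Omega(\eta\rho+\e)\,|u|\,dy=O\big(\eta(1+\cE)\big).
\end{equation}
Second, if $g$ is $X$ or $\phi$, then $|g(x)-g(y)|\,\Phi(x-y)\le LK(x-y)$, so
by~\eqref{eq:K}
\begin{equation}\label{eq:freeze}
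 \int g(x)\,\Phi(x-y)\,d\|V\|(x)=g(y)\,(\rho(y)-\e)+O\big(\eta\rho(y)\one_\Omega(y)\big).
\end{equation}

\smallskip\noindent
\textbf{Step 1:} Proof of~\eqref{eq:key1}.

By Fubini's theorem, \eqref{eq:freeze}, \eqref{eq:err} and~\eqref{eq:dual},
\[
 \int X\cdot h_\e\,d\|V\|=\int\rho\,u\cdot X\,dy+O\big(\eta(1+\cE)\big)
 =-\delta V(\Phi*X)+O\big(\eta(1+\cE)\big).
\]
We conclude because $\|D(\Phi*X)-DX\|_\infty\le C\int|z|\Phi(z)\,dz=O(\e)$.

\smallskip\noindent
\textbf{Step 2:} Proof of~\eqref{eq:key2}.

Jensen's inequality $|h_\e|^2\le\Phi*|u|^2$ and~\eqref{eq:freeze} give
\[
 \int\phi\,|h_\e|^2\,d\|V\|\le\int\phi\,\rho|u|^2\,dy+C\eta\,\cE .
\]
It is thus enough to prove that
\begin{equation}\label{eq:goal}
 \delta V(\phi h_\e)=-\int\phi\,\rho|u|^2\,dy+O\big(\eta(1+\cE)\big).
\end{equation}
By Fubini's theorem,
\[
 \delta V(\phi h_\e)=\int u\cdot b\,dy,\qquad\text{where}\quad
 b(y)=\int S\nabla_x\big[\phi(x)\Phi(x-y)\big]\,dV(x,S).
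\]
With $z=x-y$, the definition of $\zeta$ yields the identity
\begin{align*}
 \phi(x)\Phi(z)&=\phi(y)\Phi(z)-\e^2\nabla\phi(y)\cdot\nabla\Phi(z)+r(x,y),\\
 r(x,y)&=\big(\phi(x)-\phi(y)-\nabla\phi(y)\cdot z\big)\Phi(z)+\nabla\phi(y)\cdot\zeta(z).
\end{align*}
Taylor's formula gives $|\nabla_xr|\le CK(z)$, and $r=0$ if $y\notin\Omega$. Apply
$S\nabla_x$ to the identity and integrate with respect to $V$. Since
$\nabla_z=-\nabla_y$ on functions of $z$, we obtain from~\eqref{eq:K} that
\[
 b=\phi\,q+\e^2Dq\,\nabla\phi+O(\eta\rho\one_\Omega).
\]
Now take the scalar product with $u=-q/\rho$ and integrate in $y$. The first term gives
the main term of~\eqref{eq:goal}, and the last one is controlled by~\eqref{eq:err}. In
the middle term we integrate by parts:
\[
 \e^2\!\int u\cdot(Dq\,\nabla\phi)\,dy
 =-\frac{\e^2}2\int\frac{\nabla\phi}\rho\cdot\nabla|q|^2\,dy
 =\frac12\int\rho|u|^2\Big(\e^2\mdiv\nabla\phi-\nabla\phi\cdot\frac{\e^2\nabla\rho}\rho\Big)dy .
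\]
This is $O(\eta\,\cE)$, because $\e^2|\nabla\rho|=O(\eta\rho)$ by~\eqref{eq:K}. Hence
\eqref{eq:goal} holds.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $M=\max\{1,\mass(V_0)\}$. Call a function or a vector field on $[0,1]\times\R^n$
\emph{regular} if it is of class $C^1_c$, and of class $C^2$ in $x$ with a $C^2$ norm
bounded in $t$. By mollification in $x$, any $C^1_c$ function is a $C^1$ limit of regular
ones, which are nonnegative if it is. So it suffices to consider regular test functions.
Below, $C$ may depend on $M$ and on the test function, but not on $\e$.

\smallskip\noindent
\textbf{Step 1:} Uniform bounds, and proof of (i).

The family $V_\e(t)=(f_t)_\#V_0$ is measurable by~\eqref{eq:push} and Fubini's theorem,
and $\lambda_\e$ has total mass at most $\mass(V_0)$ by~\eqref{eq:decay}. This proves (i).
The field $h_\e(t,x)$ is continuous by Lemmas~\ref{lem:push} and~\ref{lem:h}. By
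\eqref{eq:diss} and~\eqref{eq:decay},
\begin{equation}\label{eq:L2}
 \int|h_\e|^2\,d\lambda_\e\le\int_0^1\cE_\e(V_\e(t))\,dt\le\mass(V_0).
\end{equation}
Note that
$\phi\,\mdiv_Sh_\e+\nabla\phi\cdot h_\e=\mdiv_S(\phi h_\e)+S^\perp\nabla\phi\cdot h_\e$.
For a regular $\phi\ge0$, \eqref{eq:brakkeeq} and~\eqref{eq:key2} thus give
\begin{multline}\label{eq:approx}
 \frac d{dt}\|V_\e(t)\|(\phi(t,\cdot))\le
 \int\big(-\phi|h_\e|^2+S^\perp\nabla\phi\cdot h_\e+\partial_t\phi\big)\,dV_\e(t)\\
 +C\e^{1/4}\big(1+\cE_\e(V_\e(t))\big).
\end{multline}

\smallskip\noindent
\textbf{Step 2:} Proof of (ii).

Let $\phi\in C^2_c(\R^n,\R_+)$. The function $t\mapsto\|V_\e(t)\|(\phi)$ takes values in
$[0,M\|\phi\|_\infty]$. By~\eqref{eq:approx} and~\eqref{eq:diss}, its derivative is at most
$C(1+\cE_\e(V_\e(t)))$. By~\eqref{eq:L2}, its total variation is therefore bounded
independently of $\e$. Apply Helly's theorem, with a diagonal extraction, to countably many
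such $\phi$ spanning a uniformly dense subspace of $C_c(\R^n)$. Since the masses are
bounded, we obtain $\e_j\to0$ and measures $\mu(t)$ of mass at most $M$ such that
\[
 \|V_{\e_j}(t)\|\wto\mu(t)\qquad\text{for every }t\in[0,1].
\]
The family $\mu(t)$ is Borel, since $t\mapsto\mu(t)(\phi)$ is a pointwise limit of
continuous functions for each $\phi\in C_c(\R^n)$.

Write $\lambda_j=\lambda_{\e_j}$ and $h_j=h_{\e_j}$. After a further extraction,
$\lambda_j\wto\lambda$. As $\G$ is compact, dominated convergence shows that the marginal
of $\lambda$ on $[0,1]\times\R^n$ is $dt\otimes\mu(t)$. Disintegrate
$\lambda=(dt\otimes\mu(t))\otimes\nu_{t,x}$, and set $V(t)=\mu(t)\otimes\nu_{t,x}$ for
$t>0$ and $V(0)=V_0$. Since $\mu(0)=\|V_0\|$, this proves (ii).

\smallskip\noindent
\textbf{Step 3:} The limit velocity, and proof of (iii).

By~\eqref{eq:L2}, the vector measures $h_j\lambda_j$ are bounded, so we may assume that
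they converge weakly-$*$ to some $\sigma$. For $Y\in C_c([0,1]\times\R^n\times\G,\R^n)$,
the Cauchy--Schwarz inequality and~\eqref{eq:L2} give
\[
 \Big|\int Y\cdot d\sigma\Big|=\lim_j\Big|\int Y\cdot h_j\,d\lambda_j\Big|
 \le\mass(V_0)^{1/2}\,\|Y\|_{L^2(\lambda)} .
\]
Hence $\sigma=H\lambda$ for a field $H=H(t,x,S)$ with
$\int|H|^2d\lambda\le\mass(V_0)$. Set
\[
 h(t,x)=\int_{\G}H(t,x,S)\,d\nu_{t,x}(S).
\]
By Jensen's inequality, $\int|h|^2d\|\lambda\|\le\mass(V_0)$. For a regular vector field
$X$, integrate~\eqref{eq:key1} in time. The error is at most $C\e_j^{1/4}$
by~\eqref{eq:L2}, so in the limit
\[
 \delta\lambda(X)=-\int X\cdot H\,d\lambda=-\int X\cdot h\,d\|\lambda\| .
\]
As $\|\lambda\|$ is finite, this proves (iii).

\smallskip\noindent
\textbf{Step 4:} Inequality~\eqref{eq:brakke} holds with $H$ in place of $h$.

Let $\phi\ge0$ be regular, $P=\{t_1\le t\le t_2\}$, and let $Y$ be as in Step~3.
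Integrate~\eqref{eq:approx} in time, and use $-|h_j|^2\le|Y|^2-2Y\cdot h_j$:
\[
 \Big[\|V_{\e_j}(t)\|(\phi(t,\cdot))\Big]_{t_1}^{t_2}
 \le\int_P\big(\phi|Y|^2+\partial_t\phi\big)\,d\lambda_j
 +\int_P\big(S^\perp\nabla\phi-2\phi Y\big)\cdot h_j\,d\lambda_j+C\e_j^{1/4}.
\]
The left-hand side converges by (ii). On the right, $\lambda_j$ and $h_j\lambda_j$ are
tested against functions which are continuous and compactly supported, apart from the
factor $\one_P$. This factor is harmless. Indeed, by~\eqref{eq:L2}, a time strip of length
$\ell$ has measure at most $M(\ell+\sqrt\ell)$ for $(1+|h_j|)\lambda_j$, and likewise for
$(1+|H|)\lambda$. So $\one_P$ can be replaced by a continuous function of $t$, with an
error that is small uniformly in $j$. Letting $j\to\infty$, we get
\[
 \Big[\|V(t)\|(\phi(t,\cdot))\Big]_{t_1}^{t_2}
 \le\int_P\big(\phi|Y|^2-2\phi\,Y\cdot H+S^\perp\nabla\phi\cdot H+\partial_t\phi\big)\,d\lambda .
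\]
Finally, let $Y\to H$ in $L^2(\lambda)$:
\begin{equation}\label{eq:lifted}
 \Big[\|V(t)\|(\phi(t,\cdot))\Big]_{t_1}^{t_2}
 \le\int_P\big(-\phi|H|^2+S^\perp\nabla\phi\cdot H+\partial_t\phi\big)\,d\lambda .
\end{equation}

\smallskip\noindent
\textbf{Step 5:} Proof of (iv).

The set of $(t,x)$ for which $\nu_{t,x}$ is not a Dirac mass is Borel, since it is the set
where $\iint\|S-T\|\,d\nu_{t,x}(S)\,d\nu_{t,x}(T)>0$. If $V(t)$ is rectifiable and $t>0$,
its section at time $t$ is $\mu(t)$-null, by uniqueness of the disintegration. Under the
assumption of (iv), the set is thus $\|\lambda\|$-null. Then $H=h$ holds $\lambda$-almost
everywhere, and \eqref{eq:lifted} is~\eqref{eq:brakke}.
\end{proof}

\begin{remk}
Inequality~\eqref{eq:lifted} holds for every initial varifold, whether or not the limit is
rectifiable. So $\lambda$ is a spacetime Brakke flow as soon as $H$ does not depend on $S$.
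This is the case when the $\nu_{t,x}$ are Dirac masses, a sufficient condition already
noted in \cite[Remark 5.13]{blms}.
\end{remk}

\end{document}
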